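\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}
\def\codim{\operatorname{codim}}
\def\db{\operatorname{D^b}}
\def\depth{\operatorname{depth}}
\def\ds{\operatorname{D^{sg}}}
\def\dx{\operatorname{dx}}
\def\e{\operatorname{e}}
\def\edim{\operatorname{edim}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\K{\operatorname{K}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\P{\operatorname{P}}
\def\r{\operatorname{r}}
\def\rank{\operatorname{rank}}
\def\soc{\operatorname{Soc}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\xx{\boldsymbol{x}}
\def\yy{\boldsymbol{y}}
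\newcommand{\KK}[1]{\mathrm{(K_{\mathnormal{#1}})}}
\begin{document}
\title{On socles of second syzygies and uniform dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a Cohen--Macaulay complete local ring of dimension $d$ whose residue field is infinite.
Kobayashi and Takahashi bounded the dominant index $\dx(R)$ for several classes of such rings, including Burch rings, rings of small multiplicity, and rings of codimension two other than complete intersections.
We give a short and elementary proof of their theorem.
Over a local ring of depth zero, the inclusion of the socle into the maximal ideal factors through the second syzygy of every nonfree module, so that it is enough to split the residue field off one Koszul complex of the maximal ideal.
In codimension two this yields the bound $\dx(R)\le d+2$ of Kobayashi and Mifune without the theory of Golod rings and modules.
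\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Takahashi \cite{T23} calls a local ring $R$ {\em dominant} if its residue field $k$ can be built from every nonzero object of the singularity category.
The {\em dominant index} $\dx(R)$ of \cite{T26} counts the extensions that this takes, and $R$ is {\em uniformly dominant} when the count is finite.
Hypersurfaces \cite{BFK}, {\em Burch rings} \cite{DKT} and {\em quasi-fiber product rings} \cite{NT} are the basic examples.
Kobayashi and Takahashi \cite[Theorem 1.2]{KT} found many more, and proved the following theorem with the bound $6d+5$ in (4).
The better bound $d+2$ is due to Kobayashi and Mifune \cite{KM}.

\begin{thm}\label{main}
Let $R$ be a Cohen--Macaulay complete local ring of dimension $d$, codimension $c$ and type $r$, whose residue field $k$ is infinite.
\begin{enumerate}[\rm(1)]
\item
One has $\dx(R)\le d$ under any of the following conditions.
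\begin{enumerate}[\rm(a)]
\item $R$ is a quasi-fiber product ring.
\item $R$ has minimal multiplicity, that is, $\e(R)=c+1$.
\item $R$ is not Gorenstein and $\e(R)\le5$.
\item $\e(R)\le c+2$ and $\P_k(t)\ne(1+t)^d/(1-ct+rt^2)$.
\end{enumerate}
\item
One has $\dx(R)\le d+1$ under any of the following conditions.
\begin{enumerate}[\rm(a)]
\item $R$ is a Burch ring or a hypersurface.
\item $R$ is G-regular and not Gorenstein, and $\e(R)\le6$.
\item $R$ is not Gorenstein, $c=2$ and $\e(R)\le11$.
\end{enumerate}
\item
If $R$ has finite representation type, $d\le2$ and $k$ is algebraically closed, then $\dx(R)\le\max\{1,d\}$.
\item
If $c\le2$ and $R$ is not a complete intersection of codimension two, then $\dx(R)\le d+2\le6d+5$.
\end{enumerate}
In particular, $R$ is uniformly dominant in all these cases.
\end{thm}

We know of two earlier proofs of (4).
The one in \cite{KT} deforms a Hilbert--Burch matrix to reach a Burch ring, and carries the dominant index back by change-of-rings estimates.
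The one in \cite{KM} is shorter, and shows that $\dx(R)\le\edim R$ for every Golod ring by splitting $k$ off the Koszul complex of a high syzygy.
It combines three results: Scheja's theorem \cite{Sc} that the rings in (4) are Golod, Lescot's theorem that high syzygies over a Golod ring are Golod modules, and a criterion for formality in terms of Poincar\'e series.
Assertions (1) and (2) are proved in \cite{KT} by other means, namely theorems on direct summands of syzygies from \cite{DKT,DE,DM,Le,T26} and a case analysis of the equations of rings of length six.

The purpose of this paper is to prove the whole of Theorem \ref{main} without these inputs.
Like \cite{KM}, we split $k$ off a Koszul complex, but we have to do so for one module only.
Let $(A,\m,k)$ be a singular local ring of depth zero, and let $N$ be the second syzygy of a nonfree module.
Then $\soc F\subseteq N\subseteq\m F$ for some free module $F\ne0$, and hence the inclusion $\soc A\to\m$ factors through $N$.
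Therefore a socle element that splits off a Koszul complex of $\m$ also splits off the corresponding Koszul complex of $N$.
For Koszul complexes on zero, one and two elements, the splitting is read off from the complexes
$$
\m,\qquad\quad\n/\n I\to\m,\qquad\quad(A:_E\m)\to A^{\oplus2}\to\m
$$
respectively, where $A=S/I$ with $(S,\n)$ regular, and $E$ is the injective hull of $A$.
This accounts for the three bounds $d$, $d+1$ and $d+2$.
The same argument also recovers the theorem of \cite{KM} on Golod rings; see Remark \ref{golod}.

Apart from textbook material, we quote only the standard facts in Remarks \ref{basic} and \ref{facts}.
These include, for (3), the bounds on the multiplicity of a ring of finite representation type that are also used in \cite{KT}.

The paper is arranged as follows.
Section 2 fixes terminology and explains how to work modulo a regular sequence.
Section 3 contains the splitting argument, and its applications to Burch rings and to codimension two.
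Section 4, which is not needed for (4), treats fiber products and rings of small length.
Section 5 assembles the proof of Theorem \ref{main}.

\section{Basic notions and reduction modulo a regular sequence}

In this section we set up notation, and reduce the problem of bounding a dominant index to a condition on a quotient ring.

\begin{conv}
Rings are commutative noetherian, and modules are finitely generated.
We write $\ell$, $\nu$, $\e$ and $\r$ for length, minimal number of generators, multiplicity and type.
Syzygies $\syz^iM$, Betti numbers and the Poincar\'e series $\P_M(t)$ refer to a minimal free resolution of $M$.
Complexes are graded homologically, and $M[n]$ is the module $M$ placed in degree $n$.
The Koszul complex of $M$ on a sequence $\yy=y_1,\dots,y_n$ is denoted by $\K(\yy,M)$; it is $M$ itself when $n=0$.
\end{conv}

\begin{dfn}
Let $(R,\m,k)$ be a local ring.
\begin{enumerate}[(1)]
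\item
The {\em singularity category} $\ds(R)$ is the quotient of the bounded derived category $\db(R)$ by the perfect complexes.
For $X\in\ds(R)$, let $\langle X\rangle_0=0$, and let $\langle X\rangle_1$ consist of the direct summands of finite direct sums of shifts of $X$.
For $n\ge1$, let $\langle X\rangle_{n+1}$ consist of the direct summands of extensions of an object of $\langle X\rangle_1$ by an object of $\langle X\rangle_n$.
The {\em dominant index} $\dx(R)$ is the infimum of the integers $n\ge-1$ with $k\in\langle X\rangle_{n+1}$ for all $X\ne0$.
\item
An ideal $I$ of a regular local ring $(S,\n)$ is {\em Burch} if $\n(I:\n)\ne\n I$.
The ring $R$ is {\em Burch} if the quotient of $\widehat R$ by some maximal regular sequence has the form $S/I$ for such an ideal $I$.
\item
The ring $R$ is a {\em quasi-fiber product ring} if, for some $R$-sequence $\xx$, the maximal ideal of $R/(\xx)$ is a direct sum of two nonzero ideals.
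\item
The ring $R$ is {\em G-regular} if all its totally reflexive modules are free.
If $R$ is Cohen--Macaulay, it has {\em finite representation type} when its indecomposable maximal Cohen--Macaulay modules fall into finitely many isomorphism classes.
\end{enumerate}
\end{dfn}

\begin{rem}\label{basic}
Each object of $\ds(R)$ is a shift of a module, a module is zero in $\ds(R)$ exactly when it has finite projective dimension, and $\syz M\cong M[-1]$ in $\ds(R)$; see \cite[Lemma 2.4]{DT}.
In particular, $\dx(R)=-1$ if $R$ is regular.
\end{rem}

It is convenient to name the condition that we shall verify.

\begin{dfn}
Let $n\ge0$.
A local ring $(A,\m,k)$ {\em satisfies $\KK{n}$} if there is a sequence $\yy=y_1,\dots,y_n$ in $\m$ such that $k\in\langle\K(\yy,L)\rangle_1$ in $\ds(A)$ for every $A$-module $L$ of infinite projective dimension.
\end{dfn}

The next lemma is the usual count of the terms of a Koszul complex; compare \cite[Lemma 6.1(2b)]{KT}.

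\begin{lem}\label{red}
Let $R$ be a local ring and $\xx=x_1,\dots,x_q$ an $R$-sequence.
If $A=R/(\xx)$ satisfies $\KK{n}$, then $\dx(R)\le q+n$.
\end{lem}

\begin{proof}
A nonzero object of $\ds(R)$ is a shift of a $q$th syzygy $M$ of infinite projective dimension.
As $A$ has projective dimension $q$ over $R$, we have $\Tor_{>0}^R(A,M)=0$.
Hence $L=M/\xx M$ has infinite projective dimension over $A$, and $\K(\xx,M)\to L$ is a quasi-isomorphism.
Take $\yy$ as in $\KK{n}$ and lift it to $R$.
Restriction of scalars preserves perfect complexes, so $k\in\langle\K(\yy,L)\rangle_1$ holds in $\ds(R)$ too.
Finally, $\K(\yy,L)\cong\K(\xx,\yy,M)$ belongs to $\langle M\rangle_{q+n+1}$, since the latter complex has $q+n+1$ terms, each a direct sum of copies of $M$.
\end{proof}

\section{Direct summands of Koszul complexes}

In this section we prove the splitting lemma and apply it with $n=0,1,2$.
If $(A,\m,k)$ is a local ring other than a field and $\yy=y_1,\dots,y_n$ lies in $\m$, we regard the elements of $\soc A\subseteq\m$ as cycles of degree $n$ in $\K(\yy,\m)$.

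\begin{lem}\label{key}
Let $(A,\m,k)$ be a local ring other than a field, and let $\yy=y_1,\dots,y_n$ be a sequence in $\m$.
Let $C=(0\to C_n\to\cdots\to C_0\to0)$ be a complex of $A$-modules which is exact outside degree $n$.
Suppose that there are a chain map $f:\K(\yy,\m)\to C$ and an element $s\in\soc A$ with $f(s)\notin\m\H_n(C)$.
Then $A$ satisfies $\KK{n}$.
\end{lem}

\begin{proof}
Let $L$ be a nonfree module, $F_1\to F_0$ its minimal presentation, and $N=\syz^2L$ the kernel of this map.
Then $F_1\ne0$ and $sF_1\subseteq N\subseteq\m F_1$.
A basis of $F_1$ thus provides homomorphisms $k\to N\to\m$ whose composite sends $1$ to $s$.
Choose a homomorphism $\H_n(C)\to k$ sending $f(s)$ to $1$.
In $\db(A)$ the composite
$$
k[n]\to\K(\yy,N)\to\K(\yy,\m)\xrightarrow{f}C\cong\H_n(C)[n]\to k[n]
$$
is the identity, so $k[n]$ is a direct summand of $\K(\yy,N)$.
The functor $\K(\yy,-)$ is exact and takes free modules to perfect complexes, whence $\K(\yy,N)\cong\K(\yy,L)[-2]$ in $\ds(A)$.
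\end{proof}

The first two applications are immediate.
The idea of using a Koszul complex on one element over a Burch ring comes from \cite[Lemma 6.1(2a)]{KT}, which builds on \cite{DKT}.

\begin{prop}\label{burch}
Let $(A,\m,k)$ be a local ring other than a field.
\begin{enumerate}[\rm(1)]
\item
If $\soc A\nsubseteq\m^2$, then $A$ satisfies $\KK{0}$.
\item
If $A=S/I$ for a Burch ideal $I$ of a regular local ring $(S,\n)$, then $A$ satisfies $\KK{1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{key} to the identity map of $\m$.

(2) Choose $s\in I:\n$ and $y\in\n$ with $sy\notin\n I$.
Let $C$ be the natural surjection $\n/\n I\to\n/I=\m$, placed in degrees $1$ and $0$.
Its only homology is the $k$-vector space $I/\n I$.
Multiplication by $y$ gives a map $\n/I\to\n/\n I$, which together with the identity in degree $0$ forms a chain map $\K(y,\m)\to C$.
It sends $\overline s\in\soc A$ to $\overline{sy}\ne0$, so Lemma \ref{key} applies.
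\end{proof}

For $n=2$ we need an identity between relations.
It is a form of the classical vanishing of products in Koszul homology that lies behind Scheja's theorem; see \cite[Proposition 5.3.4]{Av}.
We include a direct proof.

\begin{lem}\label{det}
Let $A$ be an artinian local ring which is not a complete intersection and whose maximal ideal is minimally generated by $x,y$.
If $ax+by=0=a'x+b'y$ in $A$, then $ab'-a'b=0$.
\end{lem}

\begin{proof}
Write $A=S/I$ with $(S,\n)$ regular of dimension two.
Lift the six elements to $S$, and put $g=ax+by$ and $g'=a'x+b'y$, which lie in $I$.
By changing the lifts of $a,b,a',b'$ we can add arbitrary elements of the $\n$-primary ideal $\n I$ to $g$ and $g'$.
So we may assume that $g\ne0$ and, by prime avoidance for cosets \cite[Theorem 124]{Ka}, that $g'$ lies in no minimal prime of $(g)$.
Then $B=S/(g,g')$ is an artinian complete intersection.
Its socle is simple, and is therefore contained in the ideal $IB$, which is nonzero as $A$ is not a complete intersection.
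The element $\delta=ab'-a'b$ satisfies $\delta x=b'g-bg'$ and $\delta y=ag'-a'g$.
Thus its image lies in $\soc B\subseteq IB$, and $\delta\in I$.
\end{proof}

We can now settle the case of codimension two.
Neither completeness nor an infinite residue field is needed.

\begin{thm}\label{two}
Let $R$ be a Cohen--Macaulay local ring of codimension two which is not a complete intersection.
Then $\dx(R)\le\dim R+2$.
\end{thm}

\begin{proof}
Let $(A,\m,k)$ be the quotient of $R$ by a maximal regular sequence which is part of a minimal system of generators of the maximal ideal.
Then $A$ is as in Lemma \ref{det}, say with $\m=(x,y)$.
By Lemma \ref{red} it is enough to check $\KK{2}$ for $A$.
Let $E$ be the injective hull of the module $A$, and put $D=\{u\in E\mid\m u\subseteq A\}$.
The complex
$$
C=\big(0\to D\xrightarrow{\ u\,\mapsto\,(-yu,\,xu)\ }A^{\oplus2}\xrightarrow{\ (a,b)\,\mapsto\,ax+by\ }\m\to0\big)
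$$
contains $\K(x,y,\m)$ as a subcomplex.
We have $\H_0(C)=0$ and $\H_2(C)=\soc E=\soc A$.
Suppose that $ax+by=0$.
By Lemma \ref{det}, the rule $a'x+b'y\mapsto a'b-ab'$ is a well-defined homomorphism $\m\to A$.
Since $E$ is injective, this map is multiplication by some $u\in E$.
Then $xu=b$ and $yu=-a$, so $u$ lies in $D$ and maps to $(a,b)$.
Hence $\H_1(C)=0$, and Lemma \ref{key} applies to the inclusion $\K(x,y,\m)\to C$ and any nonzero $s\in\soc A$.
\end{proof}

The following remark is not used in the proof of Theorem \ref{main}.

\begin{rem}\label{golod}
Lemma \ref{key} also gives the inequality $\dx(R)\le\edim R$ of \cite{KM} for a singular Golod ring $R$.
Factor out a maximal regular sequence which is part of a minimal system of generators of the maximal ideal.
The quotient $(A,\m,k)$ is Golod \cite[Proposition 5.2.4]{Av} and has depth zero.
Let $\yy=y_1,\dots,y_n$ minimally generate $\m$.
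The minimal free resolution $T$ of $k$ constructed by Golod \cite{Go} (see \cite[\S5.2]{Av}) contains $\K(\yy,A)$ as a subcomplex, and a basis of $\H_n(\K(\yy,A))=\soc A$ is the image of part of a basis of $T_{n+1}$.
Thus some $s\in\soc A$ is a minimal generator of the kernel of $T_n\to T_{n-1}$; compare \cite{CDEKPU}.
Lemma \ref{key} applies to $C=(T_n\to\cdots\to T_1\to\m)$, and Lemma \ref{red} gives $\dx(R)\le\depth R+n=\edim R$.
\end{rem}

\section{Fiber products and rings of small length}

In this section we verify $\KK{0}$ or $\KK{1}$ for the remaining rings that occur in Theorem \ref{main}.
Throughout, $(A,\m,k)$ is a local ring.
The first lemma is a version of an argument of Nasseh and Takahashi \cite{NT}.

\begin{lem}\label{fiber}
If $\m=I\oplus J$ for nonzero ideals $I$ and $J$, then $A$ satisfies $\KK{0}$.
\end{lem}

\begin{proof}
Note that $IJ=0$.
If $N\ne0$ is a module killed by $J$ and $F\to N$ is a minimal free cover, then $JF\subseteq\syz N\subseteq IF\oplus JF$, so $J$ is a direct summand of $\syz N$.
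By symmetry, $I$ is a direct summand of $\syz J$.
Hence $\m\in\langle N\rangle_1$, and so $k\in\langle N\rangle_1$.
The same holds if $N\ne0$ is killed by $I$.

Let $L$ have infinite projective dimension, with minimal presentation $F_1\to F_0$.
This map sends $IF_1$ into $IF_0$ and $JF_1$ into $JF_0$.
Its kernel $\syz^2L\subseteq\m F_1$ is therefore the direct sum of its intersections with $IF_1$ and $JF_1$.
One of the two is nonzero and can serve as $N$, which gives $k\in\langle L\rangle_1$.
\end{proof}

Next comes a count of lengths, in the manner of Lescot \cite{Le}.
The formula in (2) is due to Sj\"odin \cite{Sj}.

\begin{lem}\label{count}
Suppose that $A$ is artinian with $\soc A=\m^2$, and put $c=\edim A$ and $r=\r(A)$.
\begin{enumerate}[\rm(1)]
\item
If $c^2<4r$, then $A$ satisfies $\KK{0}$.
\item
If $r=1$ and $c\ge2$, then $\P_k(t)=1/(1-ct+t^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
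We have $\ell(A)=1+c+r$.
Let $F$ be free, and let $\m^2F\subseteq N\subseteq\m F$.
If $k$ is not a direct summand of $N$, then $\m^2F=\soc N\subseteq\m N\subseteq\m^2F$, and hence
\begin{equation}\label{len}
\ell(N)=\nu(N)+r\cdot\rank F.
\end{equation}

(1) Let $L$ be a nonfree module with Betti numbers $\beta_i>0$.
It suffices to show that $k$ is a direct summand of some syzygy of $L$.
If not, \eqref{len} gives $\ell(\syz^iL)=\beta_i+r\beta_{i-1}$ for $i\ge2$.
Since $\ell(\syz^iL)+\ell(\syz^{i+1}L)=\ell(A)\beta_i$, we get $\beta_{i+1}=c\beta_i-r\beta_{i-1}$.
The positive numbers $\rho_i=\beta_i/\beta_{i-1}$ then satisfy $\rho_{i+1}=c-r/\rho_i\le\rho_i-(2\sqrt r-c)$ for all $i\ge2$.
This is impossible, as $2\sqrt r-c>0$.

(2) Let $\beta_i$ be the Betti numbers of $k$, and put $\beta_{-1}=0$.
We show by induction that $\ell(\syz^ik)=\beta_i+\beta_{i-1}$ and $\beta_i>\beta_{i-1}$, which is clear for $i=0$.
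If it holds for $i$, then $\ell(\syz^{i+1}k)=(c+1)\beta_i-\beta_{i-1}>1$.
As $A$ is self-injective, $\syz^{i+1}k$ is indecomposable, so it has no direct summand $k$.
Now \eqref{len} gives $\ell(\syz^{i+1}k)=\beta_{i+1}+\beta_i$, and thus $\beta_{i+1}=c\beta_i-\beta_{i-1}>\beta_i$.
This recursion is the asserted formula.
\end{proof}

The next lemma replaces the computations in the proof of \cite[Theorem 5.3]{KT} with the choice of a general element.
General elements are used to produce exact zero-divisors in \cite[\S8]{CJRSW} as well.

\begin{lem}\label{six}
Suppose that $A=S/I$ is artinian with $(S,\n)$ regular of dimension three, that $k$ is infinite, and that $\edim A=3$, $\soc A=\m^2$ and $\ell(\m^2)=2$.
If $I$ is not Burch, then $A$ is not G-regular.
\end{lem}

\begin{proof}
Put $U=\m/\m^2$.
Multiplication gives a symmetric bilinear map $U\times U\to\m^2$, and $uU\ne0$ for $u\ne0$.
Write $u^\perp=\{v\in U\mid uv=0\}$.
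Call a line $ku$ {\em thin} if $\dim_kuU=1$, that is, if $u^\perp$ is a plane.

Suppose that two distinct thin lines $ku,kv$ have $uU=vU$.
Write $\n=(x,y,z)$ with $y,z$ lifting $u,v$.
The ideal $(y,z)A$ has length three, so $I+(y,z)=(x^3,y,z)$ and $\n I\subseteq(x^4,y,z)$.
Since $\n^3\subseteq I$, the element $x\cdot x^2$ lies in $\n(I:\n)$ but not in $\n I$, contrary to the hypothesis.
Hence any two distinct thin lines $ku,kv$ are orthogonal, because $uv\in uU\cap vU=0$.

Let $H$ be the span of all thin lines, and choose finitely many of them that span $H$.
If there is a further thin line $kw$, then $\dim H\ge2$ and $H\subseteq w^\perp$, so that $kw\subseteq H=w^\perp$.
Consequently, all thin lines and their orthogonal planes lie in a finite union of proper subspaces of $U$.
As $k$ is infinite, there is an element $u\ne0$ outside this union.
Then $ku$ is not thin, so $u^\perp$ is a line $kv$, and $kv$ is not thin since $u\in v^\perp$.

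Lift $u,v$ to $a,b\in\m$.
Then $ab=0$ and $a\m=b\m=\m^2$, so both $(a)$ and $(b)$ have length three.
As $\ell(A)=6$, it follows that $0:a=(b)$ and $0:b=(a)$.
The complex $\cdots\xrightarrow{a}A\xrightarrow{b}A\xrightarrow{a}\cdots$ and its dual are therefore exact, and $A/(a)$ is a nonfree totally reflexive module.
\end{proof}

We collect the consequences for non-Gorenstein rings.
The proof of (2) is a shortened form of that of \cite[Theorem 4.7(1)]{KT}.

\begin{prop}\label{small}
Suppose that $A$ is artinian and not Gorenstein.
\begin{enumerate}[\rm(1)]
\item
If $\ell(A)\le5$, then $A$ satisfies $\KK{0}$.
\item
If $\edim A=2$ and $\ell(A)\le11$, then $A$ satisfies $\KK{1}$.
\item
If $\ell(A)=6$, $k$ is infinite and $A$ is G-regular, then $A$ satisfies $\KK{0}$ or $\KK{1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=S/I$ with $(S,\n)$ regular of dimension $\edim A$.
Note that $\edim A\ge2$.

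(2) By Proposition \ref{burch}(2), it suffices to show that $I$ is Burch.
If it is not, then $J=I:\n$ satisfies $\n J=\n I$, and $\nu(J)=\ell(J/\n I)=\r(A)+\nu(I)\ge2+3$.
By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, the ideal $J$ is generated by minors of size $\nu(J)-1$ of a matrix with entries in $\n$.
Hence $J\subseteq\n^4$, and $\ell(A)=\ell(S/J)+\r(A)\ge10+2$, a contradiction.

(1) and (3) By Proposition \ref{burch}(1) we may assume that $\soc A\subseteq\m^2$.
We claim that $\nu(\m^2)\ge2$.
Otherwise $\m^2=(ab)$ for some $a,b\in\m$, and $ab\m\subseteq a\m^2=(a^2b)$.
Then $\m^2\cong A/(0:ab)$, and the maximal ideal of this ring is generated by $a$.
So $\soc A=\soc(\m^2)$ is simple, which is not the case.

If $\ell(A)\le5$, the Hilbert function of $A$ must now be $(1,2,2)$.
Then $\soc A=\m^2$, and Lemma \ref{count}(1) applies with $c=r=2$.
If $\ell(A)=6$, then either $\edim A=2$ and (2) applies, or the Hilbert function is $(1,3,2)$ and $\soc A=\m^2$.
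In the latter case $I$ is Burch by Lemma \ref{six}, and Proposition \ref{burch}(2) applies.
\end{proof}

\section{Bounds on dominant indices}

In this section we deduce Theorem \ref{main}.
We first state the facts that we quote, none of which concerns singularity categories.

\begin{rem}\label{facts}
Let $R$, $k$, $d$, $c$ and $r$ be as in Theorem \ref{main}.
\begin{enumerate}[(1)]
\item
A minimal reduction of the maximal ideal is generated by an $R$-sequence $\xx=x_1,\dots,x_d$ which is part of a minimal system of generators of the maximal ideal.
The artinian ring $A=R/(\xx)$ has length $\e(R)$, embedding dimension $c$ and type $r$; see \cite[\S4.6]{BH} and \cite[\S8.3]{HS}.
Moreover, $\P_k^R(t)=(1+t)^d\P_k^A(t)$ by \cite[Proposition 3.3.5(1)]{Av}, and $A$ is G-regular if $R$ is, by \cite[Proposition 4.6]{T08}.
\item
Suppose that $R$ has finite representation type and that $k$ is algebraically closed.
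If $d=0$, then $c\le1$ by \cite[Theorem 3.3]{LW}.
If $d=1$, then $\e(R)\le3$ by \cite[Theorem 4.2, Proposition 4.15 and Theorem A.29]{LW}.
If $d=2$, then $R$ is normal \cite[Theorem 7.12]{LW} and has a rational singularity \cite[Corollary 3.3]{DITV}, so it has minimal multiplicity \cite{Ar,LT}.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $R$ is not regular.
If $R$ is a quasi-fiber product ring or a Burch ring, apply Lemma \ref{red} to the regular sequence in the definition, which has length at most $d$.
Then Lemma \ref{fiber} gives (1a), and Proposition \ref{burch}(2) gives (2a) for Burch rings.

From now on, let $(A,\m,k)$ be the ring in Remark \ref{facts}(1), which is not a field.
By Lemma \ref{red}, we have $\dx(R)\le d+n$ whenever $A$ satisfies $\KK{n}$.

(1) In case (b) we have $\m^2=0$, and Proposition \ref{burch}(1) gives $\KK{0}$.
Case (c) follows from Proposition \ref{small}(1).
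For (d), suppose that $\e(R)\le c+2$, so that $\ell(\m^2)\le1$.
If $\soc A\nsubseteq\m^2$, then $\KK{0}$ holds by Proposition \ref{burch}(1).
Otherwise $\soc A=\m^2$ and $r=1$.
If $c=1$, then $\KK{0}$ holds by Lemma \ref{count}(1).
If $c\ge2$, then $\P_k^R(t)=(1+t)^d/(1-ct+rt^2)$ by Lemma \ref{count}(2), and this is excluded in (d).

(2) If $R$ is a hypersurface, then $c=1$ and $A=S/(\pi^e)$ for a discrete valuation ring $S$ with uniformizer $\pi$ and some $e\ge2$.
The ideal $(\pi^e)$ is Burch, so $\KK{1}$ holds, and (a) is complete.
Cases (b) and (c) follow from Proposition \ref{small}.

(3) We use Remark \ref{facts}(2).
For $d=0$ the assertion follows from (2a), and for $d=2$ from (1b).
For $d=1$ we have $\ell(A)\le3$.
Thus either $\m^2=0$, or $c=r=1$ and $\soc A=\m^2$.
Proposition \ref{burch}(1) or Lemma \ref{count}(1) gives $\KK{0}$, so $\dx(R)\le1$.

(4) The case $c=1$ is contained in (2a), and the case $c=2$ is Theorem \ref{two}.
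\end{proof}

\end{document}
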